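# Completing the Web of D-branes at Calabi-Yau Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit families of supersymmetric vacua connecting different chiral D3/D7 quiver gauge theories in type IIB compactifications. The construction applies to all isolated orbifold singularities, and to del Pezzo singularities of any degree whose two-cycles are independent in the compact space. Given enough D7-charge, one bulk D7-brane is connected to every local model of bounded size that cancels the local tadpoles. The charge required grows linearly with the size, which is optimal. We also show that charge conservation alone does not guarantee a given transition. In an orientifold with all tadpoles cancelled, we connect the dP$_0$ quivers whose ranks differ by at most four, including the Standard Model and Pati-Salam quivers.

## 1 Introduction and summary

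The chiral spectrum of a string compactification can change along a path of vacua. Kachru and Silverstein exhibited this in heterotic M-theory, where the path crosses a strongly coupled fixed point [1]. Douglas and Zhou later gave classical examples, some of which remain supersymmetric throughout [2].

For D-branes at singularities [3], the question was taken up by Cicoli, Krippendorf, Mayrhofer, Quevedo and Valandro. Having embedded flavoured dP$_0$ quivers in compact orientifolds [4], they proposed in [5] that these models form a web. Its links are processes in which a bulk D7-brane reaches the singularity and absorbs (type I) or emits (type II) a fractional D3-brane. Later constructions at higher del Pezzo singularities [6, 7] concern individual vacua, and to our knowledge [5] remains the strongest statement about connectedness.

That statement has three limitations. It covers only dP$_0$. It rests on charge conservation and on a splitting of divisors in the resolved space, where the fractional branes are not BPS. Finally, it gives no direct field theory description of type I.

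In this paper we address all three by means of one exact solution of the open string F-term equations. It describes the reaction

$$D7+\sum D3\quad\leftrightarrow\quad D7' \tag{1}$$

directly at the singular locus. Our results are as follows.

- **The complete web (Section 3.3).** For every $K$ there is a bulk D7-brane, of charge at most proportional to $K$, which is connected to every local model with ranks and flavour numbers at most $K$ that cancels the local tadpoles. The Yukawa couplings of the flavours can be prescribed to any fixed order. No other local model can be reached.

- **An obstruction (Section 3.4).** A D7-brane with pulled-back flux on a big, base-point-free divisor cannot absorb exactly one fractional brane and nothing else, although all charges would be conserved. This applies to the simplest transition proposed in [5].

- **A globally consistent web (Section 4).** In an explicit orientifold, every dP$_0$ quiver with $\max n_i-\min n_i\le4$ and $\max n_i\le 66$ occurs in one connected family of vacua. The obstruction is avoided by absorbing a second fractional brane, or two mobile D3-branes, at the same time. In field theory these transitions are an ordinary Higgs mechanism.

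Like [5], we work at tree level, with a large bulk volume and no three-form flux. The first result does not impose global tadpole cancellation, so a given orientifold may accommodate only part of the web. The third result does impose it.

Several ingredients are known. We use tachyon matrices for D7-branes as in [8], and the description of flavour branes by quiver paths from [9], where massive flavours are also identified with bulk branes. The dissolution of D3-branes in higher branes goes back to [10], and its abelian version to [11]. What we add is the family of Section 3.1 for general quivers, and its consequences.

Section 2 fixes the description of the branes. Section 3 constructs the transitions and derives the first two results. Section 4 presents the example, and Section 5 concludes.

## 2 D-branes at Calabi-Yau singularities

### 2.1 BPS D-branes

Let $X$ be a projective Calabi-Yau three-fold with a finite singular set $\Sigma$, and put $X^\circ=X\setminus\Sigma$. We take the Kähler class proportional to a very ample divisor $H$, and a rational $B$-field. The local moduli sit at the quiver locus, where all fractional branes are aligned with a D3-brane.

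Near $p\in\Sigma$, B-type branes are complexes of modules over the quiver algebra, which is a non-commutative crepant resolution [12, 13]. We assume that these local algebras come, up to Morita equivalence, from a sheaf of algebras $\mathcal A=\mathcal End(\mathcal P)$, with $\mathcal P$ reflexive and locally free on $X^\circ$. Appendix A verifies this for the singularities named in the abstract. On $X^\circ$ an $\mathcal A$-module is an ordinary sheaf, and on an orbifold it is an orbifold sheaf.

We call a locally projective module a *bundle*. Every module has a resolution by bundles of length at most three. Each node $i$ of the quiver at $p$ has a projective module $P_i$ and a simple module $S_i$, the fractional brane. After completion at $p$, a bundle $V$ becomes $\hat V=P^v\equiv\bigoplus_iP_i^{v_i}$ for a unique vector $v$.

A D7-brane is the cokernel $F$ of an injective map $\tau:V\to V'$ between bundles of equal rank. Equivalently, it is a Cohen-Macaulay module of dimension two. It wraps the divisor $\det\tau=0$, and it is a *bulk* brane if $\tau$ is invertible on $\Sigma$. Its FI-term is proportional to

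$$\xi(F)=H\cdot\big[\mathrm{ch}(F)\,e^{-B}\big]_{4\text{-form}},$$

which can be evaluated on a member of $|H|$ avoiding $\Sigma$.

We use the standard large-volume criterion for supersymmetry. A **vacuum** is a complex $F\oplus T[-1]$ in which

- $T$ is a direct sum of fractional and mobile D3-branes;
- $F$ is a direct sum of slope-stable D7-branes, each with $\xi=0$.

A pure two-dimensional sheaf which is not Cohen-Macaulay is the kernel of a map from a D7-brane onto D3-branes. At the quiver locus it is a bound state at threshold, and it gives no vacuum beyond that of its constituents.

A **transition** is a holomorphic family of complexes of bundles over a connected curve, every member of which is a vacuum. The condition $\partial^2=0$ is F-flatness and stability is D-flatness. Two vacua are *connected* if a chain of transitions joins them.

### 2.2 Non-compact models

At $p$ we have $T=\bigoplus_iS_i^{n_i}$, with gauge group $\prod_iU(n_i)$. The D7-brane has a minimal presentation

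$$0\to P^a\xrightarrow{\ M\ }P^b\to\hat F\to0,$$

where the entries of $M$ are combinations of paths of positive length. Evaluating $M$ on the quiver fields $\Phi$ gives the mass matrix of the D3-D7 strings. Node $i$ therefore has $b_i$ flavours $Q$ and $a_i$ anti-flavours $\tilde Q$, with superpotential

$$\mathcal W=\mathcal W_0(\Phi)+\tilde Q\,M(\Phi)\,Q .$$

We call $(n,a,b,M)$ a *local model*. It cancels the local tadpoles if $[\hat F]=[T]$ in local K-theory, that is, if

$$b_i-a_i=\sum_jn_j\,\chi(S_j,S_i)\qquad\text{for all }i. \tag{2}$$

This is non-abelian anomaly cancellation, imposed also at nodes of low or zero rank.

For $\mathbb C^3/\mathbb Z_3$ the coordinates $z_a$ map $P_k$ to $P_{k+1}$, with $k$ taken modulo 3, and (2) reads $b_k-a_k=3(n_{k-1}-n_{k+1})$. It is solved by $m_k$ flavour branes of the form $P_{k+1}\to P_{k-1}$, with $m_k+3n_k$ independent of $k$. A negative $m_k$ means that the map is reversed.

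The embeddings of [4, 5] use sheaves on the resolved space. In the labelling used there they require $0\le-m_1\le3(n_1-\max\{n_0,n_2\})$. We shall see that $\mathcal A$-modules are not subject to this bound.

### 2.3 Compact models

Call $\tau$ *integral* if the divisor $\det\tau=0$ is reduced and irreducible. Its cokernel is then a pure sheaf of rank one on this divisor, so it is automatically stable. We need two facts.

**(G1)** *If two tachyons $V\to V'$ are integral and $\xi=0$, their cokernels are joined by a transition.*

The non-integral members of a linear system form a Zariski-closed set, and $\xi$ depends only on $V$ and $V'$. The required curve is the complex line through the two tachyons, with finitely many points removed.

**(G2)** *Let $V,V'$ have rank $r$, and let $\Lambda$ be an affine space of tachyons in which a fixed $s\times s$ block vanishes, with $2s<r$. If the remaining entries can take arbitrary values at any two distinct points of $X^\circ$, a general member of $\Lambda$ is integral.*

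By a theorem of Frobenius, a matrix of independent variables and zeros has irreducible determinant unless it contains a $k\times(r-k)$ zero submatrix with $0<k<r$ [14]. Our pattern contains none.

It follows that $\Omega=\{(x,\tau):\det\tau(x)=0\}$ is a bundle over $X^\circ$ with reduced irreducible fibres. Hence $\Omega$ is reduced, and so is its general fibre $\Omega_\tau$ over $\Lambda$. By the two-point condition, the space of triples $(x,x',\tau)$ with distinct $x,x'\in\Omega_\tau$ is irreducible as well. If the general $\Omega_\tau$ were reducible, pairs on the same component and pairs on different components would give distinct components of this space. This proves (G2).

## 3 Transitions between quiver gauge theories

We begin with a toy model on $\mathbb C^3/\mathbb Z_3$. Consider three flavours with Yukawa matrix

$$M_u=\begin{pmatrix}uz_1&z_3&-z_2\\-z_3&uz_2&z_1\\z_2&-z_1&uz_3\end{pmatrix},\qquad \det M_u=u\,(z_1^3+z_2^3+z_3^3+u^2z_1z_2z_3).$$

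This is a classical determinantal form of the Hesse cubic. For $u\neq0$ it defines a chiral flavour brane.

At $u=0$ the determinant vanishes identically, and $M_0$ is the middle map in the Koszul resolution of a fractional brane. The surface $\det M_u=0$ nevertheless has a limit, $z_1^3+z_2^3+z_3^3=0$. This is the $\alpha=0$ member of the family of bulk branes $\alpha+z_1^3+z_2^3+z_3^3=0$.

This suggests that a D3-brane dissolves when the middle map of its resolution is perturbed. We now show this in general.

### 3.1 The interpolating family

Let $T$ be any direct sum of D3-branes. Choose a resolution by bundles

$$0\to V_3\xrightarrow{d_3}V_2\xrightarrow{d_2}V_1\xrightarrow{d_1}V_0\to T\to0, \tag{3}$$

with $\operatorname{rk}V_3=\operatorname{rk}V_0\equiv\rho$, so that $\operatorname{rk}V_2=\operatorname{rk}V_1$. For any map $\psi:V_2\to V_1$ put

$$f=d_1\psi\,d_3:\ V_3\to V_0 .$$

Define $\mathcal C_t$, in degrees $-2$ to $1$, by

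$$V_3\xrightarrow{\begin{pmatrix}d_3\\t\end{pmatrix}}V_2\oplus V_3\xrightarrow{\begin{pmatrix}d_2+t^2\psi&-t\psi d_3\\-t\,d_1\psi&f\end{pmatrix}}V_1\oplus V_0\xrightarrow{\begin{pmatrix}d_1&t\end{pmatrix}}V_0 . \tag{4}$$

At $t=0$ this is the direct sum of the resolution of $T$ and the map $f$. For $t\ne0$ the two entries $t$ are invertible, and the corresponding copies of $V_3$ and $V_0$ cancel. What remains is $d_2+t^2\psi:V_2\to V_1$. Whenever these maps are injective we therefore have

$$\mathcal C_0\simeq\operatorname{coker}f\ \oplus\ T[-1],\qquad \mathcal C_t\simeq\operatorname{coker}(d_2+t^2\psi)\quad(t\neq0). \tag{5}$$

This is the reaction (1).

### 3.2 F- and D-flatness

The composition of the first two maps in (4) has components

$$d_2d_3+t^2\psi d_3-t^2\psi d_3=0,\qquad -t\,d_1\psi d_3+tf=0 .$$

The composition of the last two has components

$$d_1d_2+t^2d_1\psi-t^2d_1\psi=0,\qquad -t\,d_1\psi d_3+tf=0 .$$

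The F-terms thus vanish exactly, for all $t$.

Away from the support of $T$, the resolution splits locally as $V_2=V_3\oplus E$ and $V_1=E\oplus V_0$, with $d_2$ the identity on $E$. Eliminating the block $E\to E$ of $d_2+t^2\psi$ leaves $t^2(f+O(t^2))$. In particular,

$$\det(d_2+t^2\psi)=\pm\,t^{2\rho}\big(\det f+O(t^2)\big). \tag{6}$$

Integrality is an open condition. So if $f$ is integral, $d_2+t^2\psi$ is integral for all but finitely many $t$. The FI-term does not depend on $t$. We conclude:

> **If $f$ is integral and $\xi(\operatorname{coker}f)=0$, then (4) is a transition**, after finitely many non-zero values of $t$ are removed.

### 3.3 Connecting all local models

**Result 1.** *Fix $X,\mathcal A,H,B$ and an integer $\ell\geq1$. There is a constant $c$ such that for every integer $K\ge1$ there is a supersymmetric bulk D7-brane $F_*$, of class $kH$ with $k\le cK$, having the following property.*

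*Choose at each $p\in\Sigma$ a local model with all $n_i,a_i,b_i\le K$. Then $F_*$ is connected to a vacuum realising these models, with each $M$ as prescribed modulo $\mathfrak m_p^\ell$, if and only if all of them satisfy (2).*

Here $\mathfrak m_p$ is the ideal of functions vanishing at $p$. In particular, any two models of this size which cancel the local tadpoles are connected to each other.

Necessity is immediate. The index $\chi(F\oplus T[-1],S_i)$ is the difference of the two sides of (2). It is constant in families and vanishes for a bulk brane. We prove sufficiency in four steps.

**Step 1: the bulk brane.** The numbers $H^2\cdot(c_1(\mathcal P(j))-B\operatorname{rk}\mathcal P)$ are rational and increase linearly with $j$. Hence some non-zero direct sum $U$ of twists of $\mathcal A$ satisfies $H^2\cdot(c_1(U)-B\operatorname{rk}U)=0$. At each $p$ it contains every $P_i$. Put

$$L'=U(-\kappa)^{\oplus w},\qquad L=U(\kappa)^{\oplus w}.$$

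These bundles are locally isomorphic. Their difference has Chern character $2w\sinh(\kappa H)\,\mathrm{ch}(U)$, so it has $\xi=0$ and D7-charge $2\kappa w\operatorname{rk}(U)\,H$.

To fix $\kappa$ and $w$, choose once and for all a resolution of each $S_i$. Add an identity map of its term $V_2$ in positions $(1,0)$, and an identity map of its original term $V_1$ in positions $(3,2)$. The two middle terms are then equal. Taking direct sums gives, for the required $T=\bigoplus S_i^{n_i}$,

$$0\to V_3\xrightarrow{d_3} Z\xrightarrow{d_2} Z\xrightarrow{d_1} V_0\to T\to0. \tag{7}$$

Consider the five kinds of maps

$$L'\to Z,\qquad L'\to V_0,\qquad Z\to L,\qquad V_3\to L,\qquad L'\to L .$$

By Serre's theorems we can choose $\kappa$ so large that each can be prescribed freely modulo $\mathfrak m_p^\ell$ on $\Sigma$ and, simultaneously, at any two points of $X^\circ$. The condition is imposed summand by summand, on finitely many fixed bundles. Thus $\kappa$ is independent of $K$.

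Next choose $w$ so that $\operatorname{rk}L>\operatorname{rk}V_3$, and so that $\hat L$ contains $\hat V_3\oplus P^b$ as a summand at each $p$. A fixed multiple of $K$ suffices for all models under consideration.

A general $\tau_*:L'\to L$ is invertible on $\Sigma$, and it is integral by (G2) with $s=0$. We take $F_*=\operatorname{coker}\tau_*$.

**Step 2: emitting the fractional branes.** Enlarge (7) by identity maps of $L'$ and $L$:

$$0\to V_3\oplus L'\to Z\oplus L'\to Z\oplus L\to V_0\oplus L\to T\to0 .$$

The middle map is $d_2\oplus0$. Choose a general $\psi$ whose block $Z\to Z$ vanishes. Then

$$f=\begin{pmatrix}0&d_1\psi_{12}\\ \psi_{21}d_3&\psi_{22}\end{pmatrix}.$$

On $X^\circ$ the map $d_1$ is surjective and $d_3$ is injective on fibres. The three non-zero blocks therefore take arbitrary values at any two points. Since $\operatorname{rk}L>\operatorname{rk}V_3$, (G2) shows that $f$ is integral. It has $\xi=0$ because $\mathrm{ch}V_0=\mathrm{ch}V_3$ on $X^\circ$.

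By Section 3.2, the vacuum $\operatorname{coker}f\oplus T[-1]$ is connected to the cokernel of an integral tachyon $Z\oplus L'\to Z\oplus L$.

**Step 3: reaching the bulk.** Another integral tachyon between these bundles is $1_Z\oplus\tau_*$, whose cokernel is $F_*$. By (G1) the two are connected.

**Step 4: adjusting the flavours.** Equations (2) and (7) give $[\hat V_0]-[\hat V_3]=[P^b]-[P^a]$, and hence $\hat V_0\oplus P^a\cong\hat V_3\oplus P^b$. By the choice of $w$ we can write

$$\hat L=\hat V_3\oplus P^b\oplus E,\qquad \hat L'=\hat V_0\oplus P^a\oplus E$$

for some projective $E$. Define $f_p:\hat V_3\oplus\hat L'\to\hat V_0\oplus\hat L$ to be $M$ on $P^a$, and the identity between the two copies of each of $\hat V_3$, $\hat V_0$ and $E$. Its cokernel is that of $M$. Its block from the first summand to the first summand vanishes.

Consider the global tachyons $V_3\oplus L'\to V_0\oplus L$ which have this zero block and agree with every $f_p$ modulo $\mathfrak m_p^\ell$. By the choice of $\kappa$ they form a non-empty affine space satisfying (G2). A general member $f'$ is integral, and (G1) connects it to $f$ with $T$ as a spectator. The vacuum $\operatorname{coker}f'\oplus T[-1]$ realises the prescribed models. This proves Result 1.

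The linear growth cannot be improved. Cut any D7-brane $F$ by two general hyperplanes through $p$. Since $F$ is Cohen-Macaulay, the quotient has length $\operatorname{rk}(\mathcal P)\,H^2\cdot\mathrm{ch}_1(F)$ over $\mathcal O_X$. It also surjects onto $\bigoplus_i S_i^{b_i}$. Therefore

$$\sum_ib_i\le\operatorname{rk}(\mathcal P)\;H^2\cdot\mathrm{ch}_1(F).$$

In an orientifold one adds the image of each family. If the involution exchanges $p$ and $p'$, one prescribes the desired model at $p$ and the empty model at $p'$. The image branes then leave the model at $p$ unchanged.

### 3.4 Charge conservation is not sufficient

Result 1 uses D7-branes with non-trivial flux. The simplest branes behave differently.

**Result 2.** *Let $X$ be an orbifold with isolated singularities and $H^1(\mathcal O)=H^2(\mathcal O)=0$. Let $D$ be a big, base-point-free Cartier divisor, and let $G$ be the restriction to $D$ of a line bundle on $X$. For a single fractional brane $S$, there is no transition over a disc with central member $G\oplus(T\oplus S)[-1]$ and other members $F_t\oplus T[-1]$.*

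The argument uses the D9/anti-D9 decomposition of a D7-brane, in the spirit of [15]. After a twist we may take $G=\mathcal O_D$. Suppose that such a family $\mathcal E$ exists, and let $\mathcal F$ and $\mathcal T$ be its cohomology sheaves in degrees 0 and 1. Then $\mathcal F$ is flat over the disc. Restriction to $t=0$ gives

$$0\to\mathcal F_0\to G\to\ker(t|_{\mathcal T})\to0,\qquad \mathcal T/t\mathcal T=T\oplus S .$$

Comparing with the general fibre shows that $\ker(t|_{\mathcal T})$ has the same composition factors as $S$, so it equals $S$. A simple quotient of $\mathcal O_D$ is the structure sheaf of a point $q\in D$. Hence

$$0\to\mathcal O(-D)\to I_q\to\mathcal F_0\to0. \tag{8}$$

Kawamata-Viehweg vanishing and base-point freeness give $H^{>0}(I_q(D))=0$. From (8) we then obtain $H^1(\mathcal F_0(D))=H^3(\mathcal F_0(D))=0$ and $H^2(\mathcal F_0(D))=\mathbb C$.

By Serre duality, $\mathrm{Ext}^i(\mathcal F_0,\mathcal O(-D))$ vanishes for $i=0,2$ and is one-dimensional for $i=1$. By base change, (8) therefore deforms to

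$$0\to\mathcal O(-D)\to I_t\to F_t\to0 .$$

For small $t$ the sheaf $I_t$ is torsion-free of rank one. Its determinant is trivial because $H^1(\mathcal O)=0$, so it is an ideal sheaf. It has the Hilbert polynomial of $I_q$, so its zero locus is finite and non-empty. Such an ideal has projective dimension two. But an extension of the D7-brane $F_t$ by a line bundle has projective dimension at most one. This contradiction proves Result 2.

The hypotheses hold for the process in Section 4.1.1 of [5], where $D=\mathcal D_b$, if the other D7-branes are spectators. The proposed flavour brane has the charges of $I_q/\mathcal O(-D)$, a bound state at threshold of the bulk brane and the fractional brane. Result 2 shows that this state cannot be deformed into a new vacuum. We now construct transitions which avoid the obstruction.

## 4 Transitions in an explicit dP$_0$ orientifold

We take the Calabi-Yau double cover of $\mathbb P_{1,1,1,3}$, the toy geometry of [5]. In $\mathbb P_{1,1,1,3,6}$, with coordinates $(z_1,z_2,z_3,y,x)$, it is given by

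$$X:\quad x^2=\eta^2+z_1g_1+z_2g_2,\qquad \eta=y^2-z_3^6 ,$$

where $g_1,g_2$ are general polynomials of degree 11 in $z,y$. By Bertini's theorem the affine cone can be singular only where $z_1=z_2=x=\eta=0$. Away from the origin $g_1\ne0$ there, so the punctured cone is smooth.

The singularities of $X$ are the two $\mathbb C^3/\mathbb Z_3$ points $q_\pm=\{z=0,\ x=\pm y^2\}$. At both, $\mathcal O(k)$ has local type $P_k$. With $h=c_1(\mathcal O(1))$, adjunction gives $h^3=2/3$ and $c_2=48h^2$.

The involution $\sigma:x\to-x$ exchanges $q_+$ and $q_-$. Its fixed locus is one smooth O7-plane, of class $6h$ and Euler number $144+192=336$. We choose $B=-\tfrac32h$. The image of a brane $E$ is then $\sigma^*R\mathcal Hom(E,\mathcal O(-3))[1]$, so that $S_k(q_\pm)$ is mapped to $S_{-k}(q_\mp)$.

Our bulk brane is the cokernel of

$$\tau_\alpha=\begin{pmatrix}z_2^3+\alpha y&z_1p_4+z_2p_4'\\ z_1&p_3\end{pmatrix}:\ \mathcal O(-2)\oplus\mathcal O(-4)\to\mathcal O(1)\oplus\mathcal O(-1), \tag{9}$$

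where $p_3,p_4,p_4'$ are general polynomials of the indicated degrees. It avoids $q_\pm$ for $\alpha\neq0$.

As these polynomials vary, $\det\tau_0$ sweeps out a linear system containing $z_1^6$ and $z_2^3\cdot H^0(\mathcal O(3))$. This system has no fixed component and has a three-dimensional image. Bertini's theorem shows that $\tau_0$ is integral, and hence so is a general $\tau_\alpha$.

The charge vector is

$$\Gamma=2\Big(\sinh\tfrac{5h}{2}+\sinh\tfrac h2\Big)\Big(1+\frac{c_2}{24}\Big)=6h+\tfrac{23}{2}\,[\mathrm{pt}] .$$

There is no D5-charge, so $\xi=0$. The Freed-Witten condition holds because (9) is built from line bundles on $X$.

Four such branes and their images have D7-charge $48h$, which cancels the charge of the O7-plane. The D3 tadpole on the covering space requires

$$8\cdot\tfrac{23}{2}+\tfrac{336}{6}=148$$

D3-branes, that is, 74 brane/image pairs. We place $N$ pairs at $q_\pm$, giving the quiver $(N,N,N)$, and keep the rest mobile.

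### 4.1 The D3-branes to be absorbed

We use resolutions (3) with $V_3=\mathcal O(-3)$, $V_0=\mathcal O$ and middle terms of rank three. They will have the following property: for $a=1,2$ there are maps

$$e_a:\mathcal O(-1)\to V_1,\qquad e_a':V_2\to\mathcal O(-2),\qquad\text{with}\quad d_1e_a=e'_ad_3=z_a. \tag{10}$$

**(a) Two fractional branes.** The Koszul complex of $z_1,z_2,z_3$ resolves $T=S_0(q_+)\oplus S_0(q_-)$. The maps (10) are inclusions and projections of summands.

**(b$_\pm$) One fractional brane and two mobile branes.** The curve $C_\pm=\{z_1=z_2=x\mp\eta=0\}$ passes through $q_\pm$ and misses $q_\mp$. Let $R$ be the homogeneous coordinate ring of $X$ and $I$ the ideal of this curve. Then $R/I=\mathbb C[z_3,y]$. Since $R$ is Gorenstein with canonical module $R$,

$$\mathrm{Ext}^1_R(I,R)=\mathrm{Ext}^2_R(R/I,R)=(R/I)(-4).$$

The generator of this module defines the Serre extension

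$$0\to R(4)\xrightarrow{e_0}\mathcal N\to I\to0,$$

which has $\mathrm{Ext}^{>0}_R(\mathcal N,R)=0$. Thus $\mathcal N$ is locally free on the smooth punctured cone, and defines a rank-two bundle on the orbifold. Its determinant is $\mathcal O(4)$, and its map to $I$ is the wedge product with $e_0$.

Now cut the curve with $g=z_3(y-\lambda_1z_3^3)(y-\lambda_2z_3^3)$, for general $\lambda_1,\lambda_2$. This gives $T=S_0(q_\pm)\oplus\mathcal O_{x_1}\oplus\mathcal O_{x_2}$, where $x_1,x_2$ are smooth points. Tensoring the resolution of the curve with $g:\mathcal O(-7)\to\mathcal O$ gives

$$0\to\mathcal O(-3)\to\mathcal O(4)\oplus\mathcal N(-7)\to\mathcal N\oplus\mathcal O(-7)\to\mathcal O\to T\to0 .$$

For (10), let $e_a$ be a lift of $z_a\in I$ to $\mathcal N$. Let $e_a'$ be the wedge product with $e_a$ on $\mathcal N(-7)$, with a suitable sign, and zero on $\mathcal O(4)$.

### 4.2 Bulk-to-flavour transitions

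Twist any of these resolutions by $\mathcal O(1)$, so that $S_0$ becomes $S_1$. Add an identity map of $\mathcal O(-4)$ in positions $(3,2)$ and one of $\mathcal O(-1)$ in positions $(1,0)$. The outer terms are now the two bundles in (9). Choose

$$\psi=\begin{pmatrix}z_2\,e_2e_2'&p_4e_1+p_4'e_2\\ e_1'&p_3\end{pmatrix}:\ V_2(1)\oplus\mathcal O(-4)\to V_1(1)\oplus\mathcal O(-1).$$

Equation (10) gives $f=\tau_0$.

The process therefore has two stages. First send $\alpha\to0$, which is a transition by (G1). Then switch on $t$ in (4), which is a transition by Section 3.2. The outcome is a stable D7-brane $F_t$ that has absorbed $T(1)$.

To find its spectrum, consider a singular point in the support of $T$. There the original resolution has ranks $(1,3,3,1)$, so it is minimal and agrees with the Koszul complex. The tachyon of $F_t$ is thus a map

$$P_2^3\oplus P_2\to P_0^3\oplus P_2 .$$

Its lower right entry $t^2p_3$ is invertible at the point. Removing it leaves the minimal presentation $P_2^3\to P_0^3$, that is, $m_1=3$.

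In case (b$_\pm$) the other singular point lies outside the support of $T$. By Section 3.2, the tachyon there reduces to $\tau_0+O(t^2):P_1\oplus P_2\to P_1\oplus P_2$. The lower right entry is again invertible for small $t$, so at most one vector-like pair remains.

Including the image family, the effect at $q_+$ is as follows.

| Transition | $\Delta(n_0,n_1,n_2)$ | $\Delta(m_0,m_1,m_2)$ | Mobile D3 pairs absorbed | Extra vector-like pairs |
|---|---|---|---|---|
| (a) | $(0,-1,-1)$ | $(0,3,3)$ | 0 | 0 |
| (b$_+$) | $(0,-1,0)$ | $(0,3,0)$ | 2 | at most 1 |
| (b$_-$) | $(0,0,-1)$ | $(0,0,3)$ | 2 | at most 1 |

### 4.3 The web

The four bulk branes undergo these transitions independently, since a direct sum of vacua is a vacuum. We can also change $N$. A mobile D3-brane is a quiver representation of dimension $(1,1,1)$, and it becomes $S_0\oplus S_1\oplus S_2$ when its arrows are scaled to zero.

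**Result 3.** *In this orientifold, with all tadpoles cancelled, one connected family of vacua contains the models*

$$n=(N,\,N-j_1,\,N-j_2),\qquad m=(0,\,3j_1,\,3j_2)$$

*for all $0\le j_1,j_2\le4$ and $\max(j_1,j_2)\le N\le66$. Each has at most $|j_1-j_2|$ additional vector-like pairs of flavours.*

To reach such a model, apply (a) to $\min(j_1,j_2)$ branes, and (b$_+$) or (b$_-$) to $|j_1-j_2|$ others. This uses at most four D7-branes and at most eight mobile pairs. Both are available, since $66+8=74$.

A cyclic relabelling puts the largest rank of any dP$_0$ quiver at node 0. Result 3 therefore covers every quiver with $\max n_i-\min n_i\le4$ and $\max n_i\le66$. Some examples are:

| Model | $n$ | Route from $(N,N,N)$ |
|---|---|---|
| Left-right | $(3,2,2)$ | (a) |
| Standard Model | $(3,2,1)$ | (a), (b$_-$) |
| Pati-Salam | $(4,2,2)$ | (a) twice |
| $U(5)\times U(1)^2$ | $(5,1,1)$ | (a) four times |

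### 4.4 Local effective field theory

The derivations above do not rely on an effective theory, but they have a simple interpretation in one. A bulk brane close to the singularity contributes a vector-like pair $Q,\tilde Q$ of mass $\alpha$ at one node $i$. Label the quiver fields so that $\Phi_1$ leaves this node and $\Phi_3$ enters it. Then

$$\mathcal W=\epsilon_{abc}\,\mathrm{tr}\,\Phi_3^c\Phi_2^b\Phi_1^a+\tilde Q\big(\alpha+\psi_{abc}\Phi_3^c\Phi_2^b\Phi_1^a\big)Q .$$

At $\alpha=0$, give $Q$ and $\tilde Q$ the same VEV $t$ along one colour. The D-terms vanish, and $U(n_i)\times U(1)_{D7}$ breaks to $U(n_i-1)\times U(1)$. The $2n_i-1$ massive vector multiplets absorb all components of $Q,\tilde Q$ except the modulus $t^2$.

The components $q^a,\tilde q^c$ of $\Phi_1^a,\Phi_3^c$ along the broken colour become three chiral flavours, with

$$\mathcal W\supset\tilde q^c\,(\epsilon_{abc}+t^2\psi_{abc})\,\Phi_2^b\,q^a .$$

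This is the tachyon $d_2+t^2\psi$ of (5). Absorbing a fractional brane is thus an ordinary Higgs mechanism, driven by a pair that is massive while the brane is in the bulk.

In a compact space $\alpha$ is a field, and its F-term imposes $\tilde QQ=0$ if only one D3-brane participates. This is the field theory counterpart of Result 2.

In case (a) the same $\alpha$ couples at both singularities, so the two mesons can cancel. In case (b$_\pm$) the coefficients of $y$ and $z_3^3$ impose two linear conditions on three mesons, which have a solution with all three non-zero. Geometrically, the absorbed points satisfy a Cayley-Bacharach condition for the deformations of the D7-brane.

## 5 Conclusions

We have shown that, given enough D7-charge, local tadpole cancellation is the only obstruction to connecting quiver gauge theories at orbifold and del Pezzo singularities. The paths consist of the family (4) and of linear deformations of tachyon matrices, and every point on them is F- and D-flat. For a fixed choice of branes, the F-terms of the D7 moduli can forbid a process which conserves all charges. We nevertheless found a large web inside one tadpole-cancelling orientifold.

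Several questions remain open.

- Result 1 connects one realisation of each local model. It does not say that all vacua with given charges are connected.
- We have not optimised the constant $c$. Sharp values would determine which part of the web fits into a given orientifold, in particular for higher del Pezzo singularities, where we have not given a tadpole-cancelling example.
- Three-form fluxes and non-perturbative effects may lift these flat directions. The explicit form of (4) offers a starting point for computing the resulting potential.

## A Existence of the global quiver algebra

We check the assumption of Section 2.1 using known results on singularity categories. Suppose that each $p\in\Sigma$ is of one of two kinds:

1. an isolated quotient singularity;
2. the contraction of a smooth del Pezzo surface $Y_p$ in a projective crepant partial resolution $\tilde X$.

Suppose also that $\mathrm{Pic}(\tilde X)_{\mathbb Q}\to\bigoplus_p\mathrm{Pic}(Y_p)_{\mathbb Q}$ is surjective. This says that the two-cycles of the $Y_p$ are independent in $\tilde X$.

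Let $\hat R_p$ be the completed local ring. The local quiver algebra is $\mathrm{End}(M_p)$, for a maximal Cohen-Macaulay module $M_p$ containing $\hat R_p$ as a summand. In the first case $M_p$ is the McKay module. In the second it is the push-forward of the tilting bundle defined by any geometric helix on $Y_p$ containing $\mathcal O$ [12, 16].

The functor $D_{\rm sg}(X)\to\bigoplus_pD_{\rm sg}(\hat R_p)$ is fully faithful, and every object of the target is a summand of an object in its image [17, 18]. By Thomason's theorem [19], an object then lies in the image exactly when its Grothendieck class does. The relevant group is $\bigoplus_pG_0(\hat R_p)/\mathbb Z[\hat R_p]$.

For an isolated quotient singularity, the corresponding summand is finite [20]. For a del Pezzo singularity, the K-group of the resolved formal neighbourhood is $K_0(Y_p)$, since the summands of the tilting bundle give a basis of both. Modulo trivial bundles, $\bigoplus_pK_0(Y_p)_{\mathbb Q}$ is generated by products of divisor classes, all of which extend to $\tilde X$ by hypothesis. Pushing forward, we find that $(M_p^{\oplus k})_p$ lies in the image for some $k>0$.

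Every object of $D_{\rm sg}(X)$ is represented by a maximal Cohen-Macaulay sheaf $\mathcal P'$ [17], and such a sheaf is locally free on $X^\circ$. At each $p$, the completion of $\mathcal P=\mathcal P'\oplus\mathcal O$ has the same indecomposable summands as $M_p$. Hence $\mathcal A=\mathcal End(\mathcal P)$ has the required properties.

## References

[1] S. Kachru and E. Silverstein, hep-th/9704185.

[2] M. R. Douglas and C. Zhou, *Chirality change in string theory*, hep-th/0403018.

[3] G. Aldazabal, L. E. Ibáñez, F. Quevedo and A. M. Uranga, hep-th/0005067.

[4] M. Cicoli, S. Krippendorf, C. Mayrhofer, F. Quevedo and R. Valandro, arXiv:1206.5237 and arXiv:1304.0022.

[5] M. Cicoli, S. Krippendorf, C. Mayrhofer, F. Quevedo and R. Valandro, *The web of D-branes at singularities in compact Calabi-Yau manifolds*, arXiv:1304.2771.

[6] M. Cicoli, D. Klevers, S. Krippendorf, C. Mayrhofer, F. Quevedo and R. Valandro, arXiv:1312.0014.

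[7] M. Cicoli, I. García Etxebarria, F. Quevedo, A. Schachner, P. Shukla and R. Valandro, arXiv:2106.11964.

[8] A. Collinucci, F. Denef and M. Esole, *D-brane deconstructions in IIB orientifolds*, arXiv:0805.1573.

[9] S. Franco and A. M. Uranga, hep-th/0604136 and arXiv:1306.6331.

[10] M. R. Douglas, *Branes within branes*, hep-th/9512077.

[11] D. Gaiotto, M. Guica, L. Huang, A. Simons, A. Strominger and X. Yin, *D4-D0 branes on the quintic*, hep-th/0509168.

[12] M. Van den Bergh, *Non-commutative crepant resolutions*, math/0211064.

[13] P. S. Aspinwall, *D-branes on Calabi-Yau manifolds*, hep-th/0403166.

[14] R. A. Brualdi and H. J. Ryser, *Combinatorial Matrix Theory*, Cambridge University Press (1991), Chapter 9.

[15] F. Denef and G. W. Moore, hep-th/0702146; S. Feyzbakhsh and R. P. Thomas, *Curve counting and S-duality*, arXiv:2007.03037.

[16] T. Bridgeland and D. Stern, *Helices on del Pezzo surfaces and tilting Calabi-Yau algebras*, arXiv:0909.1732.

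[17] D. Orlov, math/0302304 and arXiv:0901.1859.

[18] B. Keller, D. Murfet and M. Van den Bergh, *On two examples by Iyama and Yoshino*, arXiv:0803.0720.

[19] R. W. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997) 1.

[20] M. Auslander and I. Reiten, *Grothendieck groups of algebras and orders*, J. Pure Appl. Algebra 39 (1986) 1.
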